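\documentclass[prd,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Asymptotic quasinormal modes of massless and massive scalar fields in a self-consistent gravity's rainbow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic quasinormal modes of a scalar field on the modified Schwarzschild black hole of gravity's rainbow are calculated with the energy functions $f_1,f_2$ evaluated at the frequency of the mode, instead of at a fixed energy. An exact monodromy relation shows that the spectrum is governed by the limiting ratio $\beta$ of the wave numbers at infinity and at the horizon. The familiar factor $\ln 3$ belongs to $\beta=1$. For $\beta>1$ it is replaced by $\ln 2$, and for $\beta<1$ the real parts generically have no limit and fill a band. Both new cases occur for arbitrarily small field mass, even when $f_1=f_2$. For a massless field in any rainbow without growing plane waves, Hod's formula holds with the Hawking temperature seen by a sub-Planckian probe if and only if $f_1\equiv f_2$. The area spacing and the Barbero-Immirzi parameter inferred from the modes therefore depend on both the energy functions and the probe field.
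\end{abstract}

\maketitle

\section{Introduction}

A perturbed black hole rings down through a discrete set of complex frequencies, the quasinormal modes (QNMs), which are fixed by the background and the perturbing field (see \cite{Nollert,Berti} for reviews). The least damped modes are the ones seen in gravitational waves. The highly damped ones are sensitive to the region near the singularity, and they have been proposed as a source of information on quantum geometry.

Hod observed that the real parts of the highly damped Schwarzschild frequencies approach $T_H\ln 3$, where $T_H$ is the Hawking temperature. Reading this as a transition frequency, he obtained the area quantum $4l_p^2\ln 3$ \cite{Hod}. Dreyer used the quantum to fix the Barbero-Immirzi parameter of loop quantum gravity (LQG), and found that it favors the gauge group $SO(3)$ over $SU(2)$ \cite{Dreyer}.

The value $\ln 3$ was derived by Motl \cite{Motl} and, through the monodromy method, by Motl and Neitzke \cite{MN}. The analysis has been extended to scattering coefficients \cite{Neitzke}, to other static black holes \cite{AH,NS,DK} and to quantum corrected metrics \cite{Babb}. More recently it has been recast in exact WKB form \cite{Miyachi} and carried out with error estimates for slowly rotating holes \cite{Hatsuda}. Konoplya and Zhidenko showed that a constant field mass leaves the limit $T_H\ln 3$ unchanged \cite{KZ}. In all these works the dispersion relation of the field is the ordinary one.

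In gravity's rainbow the dispersion relation and the metric depend on the energy $E$ of the probe through two functions $f_1(E)$ and $f_2(E)$ \cite{MS04}. Liu and Zhu applied the monodromy method to a massless scalar on the rainbow Schwarzschild black hole \cite{LZ}. They found the real part $T_H\ln 3$, with $T_H$ rescaled by $f_2/f_1$, and concluded that the results of Hod and Dreyer are unaffected. Their calculation holds $f_1$ and $f_2$ constant. However, the energy of a mode is its frequency, and this is the quantity that tends to infinity.

Here we solve the problem with $E=\omega$, and we include the field mass. For a massless field we allow all energy functions that admit no growing plane waves. We show that the temperature appearing in the asymptotic spectrum exceeds the Hawking temperature unless $f_1\equiv f_2$. For a massive field we take $f_1^2$ and $f_2^2$ rational, with finite wave speeds at high energy. The effective mass can then grow in proportion to the frequency, so that the wave numbers at the horizon and at infinity remain different at high damping. We derive the quantization condition for every positive value of their ratio, and obtain three kinds of spectra: a tower with $\ln 3$, a tower with $\ln 2$, and a band. To our knowledge, the last two and the massless criterion are new.

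In Sec.~\ref{S2} we introduce the modified black hole and determine the stable energy functions. In Sec.~\ref{S3} the asymptotic QNMs are calculated. Section~\ref{S4} treats the area spectrum, and Sec.~\ref{S5} contains the conclusions.

\section{Gravity's rainbow and stable modified black holes}
\label{S2}

We set $\hbar=c=1$, so that $l_p^2=G$. A particle of mass $m$, energy $E$ and momentum $k$ obeys the modified dispersion relation
\begin{equation}
E^2f_1^2(E)-k^2f_2^2(E)=m^2,\qquad f_1(0)=f_2(0)=1 .
\end{equation}
The corresponding Schwarzschild solution is \cite{MS04}
\begin{equation}
ds^2=-\frac{h}{f_1^2}\,dt^2+\frac{dr^2}{f_2^2\,h}+\frac{r^2}{f_2^2}\,d\Sigma^2,\qquad h=1-\frac{r_+}{r},\qquad r_+=2GM,
\end{equation}
where $d\Sigma^2$ is the metric of the unit sphere and $E$ is measured at infinity. A probe of energy $E$ sees the temperature
\begin{equation}
T_H(E)=\frac{f_2(E)}{f_1(E)}\,T_0,\qquad T_0=\frac1{4\pi r_+}.
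\end{equation}

A wave $\phi=e^{i\omega t}\,Y_l\,\psi(r)/r$, with $Y_l$ a spherical harmonic, has energy $E=\omega$. With the ordinary tortoise coordinate $dx=dr/h$, the Klein-Gordon equation becomes
\begin{equation}
\frac{d^2\psi}{dx^2}+\left[(1-h)\,\Omega^2+hK^2-h\left(\frac{l(l+1)}{r^2}+\frac{r_+}{r^3}\right)\right]\psi=0,
\label{rad}
\end{equation}
where
\begin{equation}
\Omega=\omega\,\frac{f_1(\omega)}{f_2(\omega)},\qquad K^2=\Omega^2-\frac{m^2}{f_2^2(\omega)} .
\label{OK}
\end{equation}
Thus $\Omega$ is the wave number at the horizon and $K$ is the wave number at infinity. The QNMs are obtained by continuing this scattering problem to complex $\omega$, and the energy functions must be continued with it. Damped modes have ${\rm Im}\,\omega>0$.

We assume that $\Omega^2$ and $K^2$ are real and analytic near $\omega=0$, and that they extend analytically to ${\rm Im}\,\omega<0$. Far from the hole, a plane wave with real momentum satisfies $K^2(\omega)=k^2$. We call the rainbow \emph{stable} if no such wave grows in time, either for $m=0$ or for the mass under study. This means that $\Omega^2$ and $K^2$ omit $[0,\infty)$ when ${\rm Im}\,\omega<0$. They then have square roots $\Omega$ and $K$ that map the lower half plane into itself. Continued across the real axis by reflection, these roots also map the upper half plane into itself. The same property is familiar from passive dispersive media \cite{Welters,Cassier}.

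Stability determines the form of $f_1/f_2$. The function $\Omega(1/\zeta)$ has negative imaginary part for ${\rm Im}\,\zeta>0$. It is real and analytic near $\zeta=\infty$, where it behaves as $1/\zeta$. By Nevanlinna's theorem \cite{Akhiezer}, such a function equals $\int d\sigma(s)/(\zeta-s)$ for a probability measure $\sigma$ on a bounded interval $[-\lambda,\lambda]$. Hence
\begin{equation}
\frac{f_1(E)}{f_2(E)}=\int_{-\lambda}^{\lambda}\frac{d\sigma(s)}{1-sE}.
\label{rep}
\end{equation}
Conversely, Eq.~(\ref{rep}) gives ${\rm Im}\,\Omega={\rm Im}\,\omega\int|1-s\omega|^{-2}d\sigma$, so every such measure is stable for $m=0$. The energy $1/\lambda$ plays the part of the Planck scale.

Let $a=\sigma(\{0\})$ be the weight at the origin. Then $0\le a\le1$, and $a=1$ exactly when $f_1\equiv f_2$. In the sector $|{\rm Re}\,\omega|\le{\rm Im}\,\omega$ we have $|1-s\omega|\ge2^{-1/2}$, and dominated convergence gives
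\begin{equation}
\frac{\Omega(\omega)}{\omega}\to a,\qquad \frac{d\Omega}{d\omega}=\int\frac{d\sigma(s)}{(1-s\omega)^2}\to a\qquad(\omega\to\infty).
\label{lim}
\end{equation}
For real $|E|<1/\lambda$ the integrand of Eq.~(\ref{rep}) is positive, so $f_1/f_2>a$ whenever $a<1$. Therefore
\begin{equation}
T_H(E)<\frac{T_0}{a}\qquad\text{for all }|E|<1/\lambda,\quad\text{if }0<a<1 .
\label{Tineq}
\end{equation}

For a massive field we assume in addition that $f_1^2$ and $f_2^2$ are rational. Neither $\Omega^2$ nor $K^2$ can grow faster than $\omega^2$, or like $-\omega^2$, since it would then take positive values in the lower half plane. We treat the case in which both grow like $\omega^2$. Then
\begin{equation}
\Omega=a\omega+a_0+O(\omega^{-1}),\qquad K=b\omega+b_0+O(\omega^{-1}),\qquad \beta\equiv\frac ba ,
\label{UV}
\end{equation}
with $a,b>0$ and $a_0,b_0$ real. If the energy functions are even, $a_0=b_0=0$.

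A simple example is
\begin{equation}
f_1=f_2=(1+\eta E^2)^{-1/2},\qquad \Omega=\omega,\qquad K^2=(1-\eta m^2)\,\omega^2-m^2 .
\label{ex}
\end{equation}
For $\eta m^2<1$, Eq.~(\ref{rad}) is then the Fourier transform of a second order wave equation with positive conserved energy. Here $a=1$ and $\beta=\sqrt{1-\eta m^2}$, which lies on either side of $1$ according to the sign of $\eta$.

\section{Asymptotic quasinormal modes}
\label{S3}

We first treat $\Omega$ and $K$ as independent parameters and derive an exact form of the monodromy condition of \cite{MN,Neitzke}. We then evaluate it at high damping, and finally insert the energy functions.

Take $r_+=1$ and put $p=-i\Omega$, $q=-iK$. The function $u=\sqrt h\,\psi$ satisfies
\begin{equation}
u''=(Q+R)\,u,\qquad Q=\frac{q^2\,r(r-r_t)}{(r-1)^2},\qquad R=\frac{l(l+1)}{r(r-1)}-\frac1{4r^2(r-1)^2},
\label{nf}
\end{equation}
where primes denote $d/dr$ and $r_t=1-p^2/q^2$ is a turning point. We fix $l$ and $\beta>0$ and study the regime
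\begin{equation}
p=P+O(1),\qquad q=\beta P+O(1),\qquad P\to+\infty ,
\label{regime}
\end{equation}
in which the $O(1)$ terms are arbitrary bounded complex numbers. All estimates are uniform in these terms. Under Eq.~(\ref{UV}), this regime contains every mode with bounded ${\rm Re}\,\omega$ and ${\rm Im}\,\omega\to\infty$.

As usual, the $K$ plane is cut along the positive imaginary axis. We approach the cut from ${\rm Re}\,K>0$. The other side follows by complex conjugation. For ${\rm Im}\,K<0$ the outgoing solution decays at large $r$. As $K$ is continued toward the cut, its direction of decay turns clockwise from $\arg r=0$ to $\arg r=-\pi$. We call this solution $U$, and we call $V$ the solution that decays as $r\to+\infty$. At large $r$,
\begin{equation}
U\simeq e^{qr}r^{\nu}\quad(-\pi\le\arg r\le0),\qquad V\simeq e^{-qr}r^{-\nu}\quad(|\arg r|\le\pi),\qquad \nu=\frac{p^2+q^2}{2q}.
\end{equation}
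At the horizon there are two solutions $H_\pm=(r-1)^{1/2\pm p}[1+O(r-1)]$, of which $H_-$ is ingoing. Like $V$, they are defined on the plane cut along $(-\infty,1]$. With $W(f,g)=fg'-f'g$, the QNMs are the zeros of
\begin{equation}
D=\frac{W(H_-,U)}{\Gamma(1-2p)} .
\end{equation}
The gamma function removes the poles of $H_-$. We may take $2p$ noninteger and recover the integer values by continuity.

The solution $U$ can be carried from the lower to the upper half $r$ plane across $r>1$, across $0<r<1$, or across $r<0$. Denote the results by $U_1$, $U_2$ and $U_3$. Evaluating the Wronskians at $r\to+\infty$ and at $r\to-\infty$ gives
\begin{equation}
W(U_1,V)=-2q,\qquad W(U_3,V)=-2q\,e^{-2\pi i\nu}.
\end{equation}
Write $U_1=AH_-+BH_+$, so that $B=W(H_-,U)/2p$. Passing to the left of the horizon lowers $\arg(r-1)$ by $2\pi$. Hence $U_2=-Ae^{2\pi ip}H_--Be^{-2\pi ip}H_+$, and
\begin{equation}
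W(U_2,V)=2q\,e^{2\pi ip}+2i\sin(2\pi p)\,B\,W(H_+,V).
\end{equation}
We define $S=W(U_2,V)/W(U_3,V)$. Using $2\pi i(p+\nu)=\pi(K+\Omega)^2/K$ and $\Gamma(1-2p)\Gamma(1+2p)=2\pi p/\sin2\pi p$, we obtain the exact relation
\begin{equation}
e^{\pi(K+\Omega)^2/K}+S=-\frac{i\pi\,e^{2\pi i\nu}}{q}\,\frac{W(H_+,V)}{\Gamma(1+2p)}\;D .
\label{exact}
\end{equation}

The coefficient of $D$ does not vanish in the regime (\ref{regime}). Indeed, $W(H_+,V)=0$ would give a solution of Eq.~(\ref{rad}) that decays at both ends of the real $x$ axis. Multiplying by $\bar\psi$, integrating and taking the real part excludes this, because ${\rm Re}\,p^2$ and ${\rm Re}\,q^2$ are positive. So the QNMs are precisely the zeros of the left side of Eq.~(\ref{exact}), with their multiplicities.

The quantity $S$ is determined by the monodromy at the origin. Let $J=r^{1/2}[1+O(r)]$ be the solution without a logarithm. Then $U_3$ equals $W(J,U_3)\,J\ln r$ plus $r^{1/2}$ times a holomorphic function. Since $U_2$ arises from $U_3$ by one counterclockwise turn around $r=0$, we have $U_2=-U_3-2\pi i\,W(J,U_3)\,J$. Thus
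\begin{equation}
S=-1-2\pi i\,\frac{W(J,U_3)\,W(J,V)}{W(U_3,V)} .
\label{S}
\end{equation}
This expression involves only the upper half plane, and it does not depend on how $U_3$ and $V$ are normalized.

Next we choose the contours on which Eq.~(\ref{S}) will be evaluated. In the regime (\ref{regime}), $r_t=r_0+O(P^{-1})$ with $r_0=1-\beta^{-2}$. Define
\begin{equation}
X(r)=\int_0^r\frac{\sqrt{r(r-r_0)}}{r-1}\,dr,\qquad I=\frac\pi2\left(1-\beta^{-1}\right)^2,
\end{equation}
with $X'\to1$ at infinity. An elementary integral gives $X(r_0)=iI$ for $\beta<1$ and $X(r_0)=-iI$ for $\beta>1$. The function $X$ is a Schwarz-Christoffel map, and its image is found by following the real axis. It sends the upper half $r$ plane conformally onto a half plane ${\rm Im}\,X>{\rm const}$ with one half strip removed. The half strip consists of the points with ${\rm Re}\,X\le0$ and with ${\rm Im}\,X$ between $0$ and ${\rm Im}\,X(r_0)$. For $\beta=1$ it is a slit. The horizon lies at the far end of the channel below it.

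Let $L$ be the preimage of the segment from $X=0$ to $X=i(I+1)$, and let $r_1$ be its end point. For $\beta\ge1$, $L$ leaves the origin and meets no other turning point. For $\beta<1$, it runs along the negative real axis to $r_0$ and then enters the upper half plane. Let $C$ be the preimage of the horizontal line ${\rm Im}\,X=I+1$. It runs from ${\rm Re}\,r=-\infty$ through $r_1$ to ${\rm Re}\,r=+\infty$, and it stays away from $0$, $r_0$ and $1$.

To control the WKB errors we use the standard variation of constants \cite{Olver}. Put $\xi=\int_0^r\sqrt Q\,dr$, on the branch $\sqrt Q\simeq\beta PX'$, and $w_\pm=Q^{-1/4}e^{\pm\xi}$. Write $u=c_+w_++c_-w_-$ and $u'=c_+w_+'+c_-w_-'$. Since $W(w_+,w_-)=-2$, Eq.~(\ref{nf}) is equivalent to
\begin{equation}
c_\pm'=\pm\frac F2\left(c_\pm+c_\mp e^{\mp2\xi}\right),\qquad F=RQ^{-1/2}-Q^{-1/4}\left(Q^{-1/4}\right)''.
\label{c}
\end{equation}

On $C$ we have $d\xi/dX=\beta P+O(1)$, so ${\rm Re}\,\xi$ increases monotonically. Also $\int_C|F|\,|dr|=O(P^{-1})$. We integrate Eq.~(\ref{c}) from the end of $C$ at which each solution decays. This shows that, at $r_1$ and up to normalization, $U_3$ and $V$ are $w_+$ and $w_-$ with errors $O(P^{-1})$ in their coefficients. Here we have used that ${\rm Re}\,\xi$ is bounded on $L$, because $\xi-\beta PX$ is. Equation~(\ref{S}) becomes
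\begin{equation}
S=-1-4\pi i\,c_+c_-+O(P^{-1}),
\label{Scc}
\end{equation}
where $c_\pm$ are now the coefficients of $J$ at $r_1$. They will be seen to be bounded.

It remains to follow $J$ along $L$. Put $d=4$ if $\beta=1$ and $d=3$ otherwise, and fix a large number $\tau$. We remove from $L$ the neighborhood $|r|\le\tau P^{-2/d}$ and, if $\beta<1$, also $|r-r_0|\le\tau P^{-2/3}$. On the rest of $L$, $|F|$ is bounded by a constant times $P^{-1}|r|^{-1-d/2}$, with an added term $P^{-1}|r-r_0|^{-5/2}$ if $\beta<1$. Its integral is therefore $O(\tau^{-3/2})$. Because ${\rm Re}\,\xi$ is bounded, Gronwall's inequality shows that the $c_\pm$ change only by $O(\tau^{-3/2})$ there.

In the first neighborhood set $y=P^{2/d}r$. As $P\to\infty$, Eq.~(\ref{nf}) tends to
\begin{equation}
\frac{d^2u}{dy^2}=\left(g\,y^{d-2}-\frac1{4y^2}\right)u,
\end{equation}
with $g=1$ for $d=4$ and $g=1-\beta^2$ for $d=3$. After multiplication by $y^2$, the coefficient converges uniformly on $|y|\le\tau$, and so does the Frobenius series of $J/\sqrt r$. Its limit is the modified Bessel function $I_0(\xi)$, with $\xi=(2/d)\sqrt g\,y^{d/2}$. On $L$ we have $\arg\xi=\pi/2$ in this limit, so that
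\begin{equation}
I_0(\xi)\simeq\frac{e^{\xi}+ie^{-\xi}}{\sqrt{2\pi\xi}},\qquad r=\frac d2\,\xi\,Q^{-1/2}.
\end{equation}
Consequently $J$ leaves the neighborhood with
\begin{equation}
c_+^2=\frac d{4\pi},\qquad c_-=ic_+ ,
\label{bes}
\end{equation}
up to errors $O(\tau^{-3/2})+o(1)$.

For $\beta<1$ the second neighborhood must also be crossed. In the variable $P^{2/3}(r-r_0)$, Eq.~(\ref{nf}) tends to Airy's equation. The value of $\xi$ at the turning point is
\begin{equation}
\xi_t=\frac{i\pi q}2\left(\frac pq-1\right)^2=\frac{\pi(K-\Omega)^2}{2K}.
\end{equation}
The contour arrives with $\arg(\xi-\xi_t)=-\pi/2$ and leaves with $\arg(\xi-\xi_t)=\pi/2$. Between these directions $w_+$ is dominant. The Airy connection formula, $e^{\xi-\xi_t}\to e^{\xi-\xi_t}+ie^{-(\xi-\xi_t)}$, then gives
\begin{equation}
c_+\to c_+,\qquad c_-\to c_-+i\,e^{2\xi_t}c_+ ,
\label{airy}
\end{equation}
with errors of the same size.

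We insert Eqs.~(\ref{bes}) and (\ref{airy}) into Eq.~(\ref{Scc}), and let first $P$ and then $\tau$ tend to infinity. The result is
\begin{equation}
S=o(1)+
\begin{cases}
3, & \beta=1,\\
2, & \beta>1,\\
2+3\,e^{\pi(K-\Omega)^2/K}, & \beta<1 .
\end{cases}
\label{Sres}
\end{equation}
The constants have a simple origin: the singularity contributes $d-1$. An effective mass proportional to the frequency changes $Q$ near the origin from $r^2$ to $r$, and so lowers $d$ from $4$ to $3$.

Now we restore $r_+$ and insert the energy functions, starting with those of the form (\ref{UV}). Define
\begin{equation}
z=\frac\Omega{T_0},\qquad \theta=\frac{(1-\beta)^2}{4\beta},\qquad \chi=\frac{(b_0-\beta a_0)(1-\beta^{-2})}{4T_0}.
\end{equation}
Then $\pi r_+(K-\Omega)^2/K=\theta z+\chi+o(1)$, and $\pi r_+(K+\Omega)^2/K$ exceeds this by exactly $z$. Equations (\ref{exact}) and (\ref{Sres}) give the quantization conditions
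\begin{eqnarray}
e^z+3&=&o(1)\qquad(\beta=1),\label{q1}\\
e^{(1+\theta)z+\chi}+2&=&o(1)\qquad(\beta>1),\label{q2}\\
e^z+3+2e^{-\theta z-\chi}&=&o(1)\qquad(\beta<1).\label{q3}
\end{eqnarray}
The error terms are holomorphic, and they tend to zero uniformly in any strip $|{\rm Re}\,z|\le{\rm const}$ as ${\rm Im}\,z\to\infty$. A root lies on the principal sheet if ${\rm Re}\,K>0$. For even energy functions this selects the roots whose real part has a positive limit, and each of them has a mirror mode $-\bar\omega$.

The first two conditions have simple roots. By Rouch\'e's theorem there is exactly one mode near each high root, and there are no others in the strip. For even energy functions the asymptotic QNMs are therefore
\begin{eqnarray}
\omega_n&=&\frac{T_0}{a}\left[\pm\ln3+2\pi i\left(n+\tfrac12\right)\right]+o(1)\qquad\quad\ \ (b=a),\label{w3}\\
\omega_n&=&\frac{4b\,T_0}{(a+b)^2}\left[\pm\ln2+2\pi i\left(n+\tfrac12\right)\right]+o(1)\qquad(b>a).\label{w2}
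\end{eqnarray}
If the functions are not even, the roots are shifted by real constants. For $a=b=1$, Eq.~(\ref{w3}) reproduces the known massless and massive results \cite{MN,KZ}. In Eq.~(\ref{w2}) the ratio of the real part to the spacing is $\ln2/2\pi$, so no redefinition of the temperature can restore Hod's form.

The third condition has the same algebraic form as the Reissner-Nordstr\"om condition of \cite{MN,Neitzke}, although there is no inner horizon here. If $\theta$ is rational, its left side is periodic in ${\rm Im}\,z$ and the roots form finitely many towers. For irrational $\theta$, which is the generic case, a real number $\rho$ is a limit point of ${\rm Re}\,z$ if and only if
\begin{equation}
e^\rho,\qquad 3,\qquad 2e^{-\theta\rho-\chi}\qquad\text{satisfy the triangle inequalities.}
\label{tri}
\end{equation}
Necessity follows by taking moduli in Eq.~(\ref{q3}). Conversely, given (\ref{tri}), there are phases $\alpha_1,\alpha_2$ for which $e^{z+i\alpha_1}+3+2e^{-\theta z-\chi+i\alpha_2}$ vanishes at $z=\rho$. By Kronecker's theorem there are $Y_j\to\infty$ with $(Y_j,-\theta Y_j)\to(\alpha_1,\alpha_2)$ modulo $2\pi$. The quantization function translated by $iY_j$ converges locally uniformly to this nonconstant function. Hurwitz's theorem then gives roots $z_j=\rho+iY_j+o(1)$.

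For even energy functions and $\theta\le1/2$, the function $e^\rho+2e^{-\theta\rho}$ increases from $3$ on $\rho\ge0$, so only one of the inequalities restricts positive $\rho$. For irrational $\theta$ the real parts then fill the band
\begin{equation}
0\le|{\rm Re}\,\omega|\le\frac{T_0}{a}\,\rho_+,\qquad e^{\rho_+}=3+2e^{-\theta\rho_+},\qquad \ln3<\rho_+<\ln5 .
\label{band}
\end{equation}

The example (\ref{ex}) shows all three spectra. A massless field has the Schwarzschild frequencies. A field with $m\ne0$ has the $\ln2$ tower (\ref{w2}) if $\eta<0$, and generically the band (\ref{band}) if $\eta m^2$ is small and positive. Here $\theta\simeq\eta^2m^4/16$. The Magueijo-Smolin functions $f_1=f_2=1/(1-\lambda E)$ \cite{MS02}, with $\lambda>0$ and $0<m\lambda<1$, give
\begin{equation}
\beta=\sqrt{1-m^2\lambda^2},\qquad b_0=\frac{m^2\lambda}{\beta},\qquad \chi=-\frac{m^4\lambda^3}{4\beta^3T_0}.
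\end{equation}
For all but countably many masses, (\ref{tri}) then yields a whole interval of limiting real parts on the principal sheet, reaching above $T_0\ln3$.

Finally we turn to the massless field in an arbitrary stable rainbow, without assuming Eq.~(\ref{UV}). Now $K=\Omega$, so the QNMs are the solutions of $\Omega(\omega)=\Omega_n^\pm$, where $\Omega_n^\pm$ are the Schwarzschild frequencies. By Eq.~(\ref{q1}),
\begin{equation}
\omega\,\frac{f_1(\omega)}{f_2(\omega)}=\Omega_n^\pm=T_0\left[\pm\ln3+2\pi i\left(n+\tfrac12\right)\right]+o(1).
\label{impl}
\end{equation}
This is the formula of \cite{LZ}, but it is now an equation to be solved for $\omega$.

Suppose $a>0$. For large $n$ the disc $|\omega-\Omega_n^\pm/a|\le|\Omega_n^\pm|/2a$ lies in the sector of Eq.~(\ref{lim}), where $\Omega(\omega)-a\omega=o(|\omega|)$. By Rouch\'e's theorem it contains one solution $\omega_n^\pm$. There is no other in the far part of the sector, since that region is convex and ${\rm Re}\,d\Omega/d\omega>0$ on it. Integrating $d\Omega/d\omega=a+o(1)$ along the segment between two solutions gives
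\begin{equation}
\omega_n^+-\omega_n^-\to\frac{2T_0}{a}\ln3,\qquad \omega_{n+1}^\pm-\omega_n^\pm\to\frac{2\pi iT_0}{a}.
\label{ml}
\end{equation}
For even $f_1/f_2$ we have $\omega_n^-=-\bar\omega_n^+$, and hence ${\rm Re}\,\omega_n^\pm\to\pm(T_0/a)\ln3$.

If $a=0$, the same integration shows that both differences in Eq.~(\ref{ml}) diverge for any solutions that go to infinity in the sector. No equally spaced tower is left. For instance, $f_1=1$ and $f_2=\sqrt{1-\lambda^2E^2}$ give $\omega=\Omega/\sqrt{1+\lambda^2\Omega^2}$. The high overtones then accumulate at the real frequencies $\pm1/\lambda$.

A tower of Hod's form can thus occur only with the temperature $T_0/a$. Comparing with Eq.~(\ref{Tineq}), we arrive at the following criterion. \emph{For a massless scalar in a stable rainbow, the asymptotic QNMs have the form $T_H(E)[\pm\ln3+2\pi i(n+\frac12)]+o(1)$ for some $|E|<1/\lambda$ if and only if $f_1\equiv f_2$.} The deviation need not be small. The stable choice $f_1/f_2=a+(1-a)/(1-\lambda^2E^2)$ multiplies the limiting real part by $1/a$, however small $\lambda$ is.

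\section{Area spectrum}
\label{S4}

We now apply the arguments of Hod and Dreyer to these frequencies, for even energy functions. As in \cite{LZ}, the modified black hole has total energy $M/(f_1f_2)$ and horizon area $16\pi G^2M^2/f_2^2$. A quantum of energy $E=\lim|{\rm Re}\,\omega_n|$ changes $M$ by $f_1f_2E$, and hence changes the area by
\begin{equation}
\Delta A=4l_p^2\,\frac{f_1(E)}{f_2(E)}\,\frac E{T_0}.
\end{equation}
For a large black hole $E\to0$ and $f_1/f_2\to1$, while $a$ and $b$ do not depend on $M$. Equations (\ref{w3}), (\ref{w2}) and (\ref{ml}) then give
\begin{equation}
\Delta A=\frac{4l_p^2\ln3}{a}\quad(b=a),\qquad\qquad \Delta A=\frac{4b}{(a+b)^2}\,4l_p^2\ln2\quad(b>a),
\label{dA}
\end{equation}
where the first formula includes every massless case with $a>0$. For $b<a$ and irrational $\theta$ there is no limiting real part, and no area quantum is defined. One may instead take $E$ to be the spacing of the modes, following Maggiore \cite{Maggiore}. For $b\ge a$ this gives $\Delta A=8\pi l_p^2\cdot4b/(a+b)^2$, which also depends on the energy functions.

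In Dreyer's argument \cite{Dreyer}, the area quantum is that of one puncture with the smallest spin $j$, and each puncture carries the entropy $\ln(2j+1)$. Agreement with the Bekenstein-Hawking entropy requires
\begin{equation}
\Delta A=8\pi\gamma l_p^2\sqrt{j(j+1)}=4l_p^2\ln(2j+1),
\end{equation}
where $\gamma$ is the Barbero-Immirzi parameter. For a massless probe we obtain
\begin{equation}
2j+1=3^{1/a},\qquad \gamma=\frac{\ln3}{2\pi a\sqrt{j(j+1)}} .
\end{equation}
The values $j=1$ and $\gamma=\ln3/(2\pi\sqrt2)$ of \cite{Dreyer,LZ} are recovered only if $f_1\equiv f_2$. Every larger spin is produced by some stable rainbow, but $j=1/2$ is not, because $a\le1$.

A massive probe gives a different answer. In the rainbow (\ref{ex}) with $\eta<0$, Eq.~(\ref{dA}) yields $2j+1=2^{1/(1+\theta)}$. Up to relative corrections of order $\eta^2m^4$, this is
\begin{equation}
j=\frac12,\qquad \gamma=\frac{\ln2}{\pi\sqrt3},
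\end{equation}
the value that the same counting gives for $SU(2)$ \cite{ABCK}. On this very background a massless probe gives $j=1$. The asymptotic QNMs therefore cannot select the gauge group of LQG in gravity's rainbow.

\section{Summary and conclusion}
\label{S5}

We have calculated the asymptotic scalar QNMs of the rainbow Schwarzschild black hole with the energy functions evaluated at the mode frequency. The exact relation (\ref{exact}) reduces the problem to a single monodromy coefficient, whose limit (\ref{Sres}) was found for every positive ratio $\beta$ of the wave numbers at infinity and at the horizon. The spectrum is a $\ln3$ tower for $\beta=1$, a $\ln2$ tower for $\beta>1$, and generically a band for $\beta<1$. For a massless field, stability forces $a\le1$, and Hod's formula with the Hawking temperature survives only when $f_1\equiv f_2$, where the rainbow drops out of the wave equation. The universality of the area spacing and of the Barbero-Immirzi parameter found in \cite{LZ} is thus a consequence of holding the energy fixed.

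The massive analysis assumes rational $f_1^2,f_2^2$ with $a,b>0$, and the degenerate cases $a=0$ and $b=0$ are not treated. Like any statement about $n\to\infty$ in this model, the results use the energy functions far above the Planck scale. They are also not uniform as $m\to0$. We expect the new behavior to set in when $\theta n\gg1$, where the turning point separates from the singularity, and the transition region remains to be described.

\end{document}
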